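\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)},leftmargin=2.5\parindent}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{algorithm}[lem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Kb}{\overline{\mathbb K}}
\newcommand{\A}{\mathbb A}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
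\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\tH}{\widetilde H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fri}{\mathfrak i}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title{A reduction principle for periods of automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gourevitch, Gustafsson, Kleinschmidt, Persson and Sahi expressed the Fourier coefficients of an automorphic function through Levi-distinguished ones. We extend their reduction principle to the period along an arbitrary observable subgroup. The subgroup need not be unipotent, reductive, connected or spherical, and for rapidly decreasing functions its adelic quotient need not be compact.

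In a bounded number of absolutely convergent steps the period unfolds to \emph{Levi-elliptic} periods, which are integrals of Fourier coefficients over reductive subgroups of their stabilizers. The unfolding is reversible once the terms are grouped into finite packets, so it gives a necessary and sufficient condition for the period to vanish. As an application we decide the non-vanishing of a large class of compact periods of cusp forms on $\PGL_n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}\label{ss:main}

This paper is about the unfolding of period integrals. Let $\bG$ be a connected reductive group over a number field $\K$ with adele ring $\A$. Let $G$ be a finite central extension of $\bG(\A)$, and let $\Gamma\subset G$ be a lift of $\bG(\K)$. For a $\K$-subgroup $\bH\subset\bG$, possibly disconnected, let $\tH\subset G$ be the preimage of $\bH(\A)$ and put $[\tH]=(\tH\cap\Gamma)\bs\tH$. Let $\chi:\tH\to\mathbb C^\times$ be an \emph{automorphic character}, that is, a continuous homomorphism trivial on $\tH\cap\Gamma$. The \emph{period} of a smooth function $\eta$ on $\Gamma\bs G$ is
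\begin{equation}\label{=period}
\cP_{\bH,\chi}[\eta](g)=\int_{[\tH]}\eta(kg)\chi(k)^{-1}\,dk ,
\end{equation}
where $dk$ is a right Haar measure.

Gourevitch, Gustafsson, Kleinschmidt, Persson and Sahi \cite{GGKPS} consider the Fourier coefficients $\cF_{S,\varphi}$, which are the periods along the unipotent groups attached to Whittaker pairs $(S,\varphi)$. Their main result expresses every $\cF_{S,\varphi}$, by sums and integrals, through Levi-distinguished coefficients. We prove the corresponding statement for \eqref{=period} with no restriction on the shape of $\bH$, and we show that the reduction can be reversed. We assume only the following.
\begin{itemize}
\item[$(*)$] The subgroup $\bH$ is \emph{observable}, that is, $\bG/\bH$ is quasi-affine. Either $\eta$ is a Schwartz function, or $[\tH]$ is compact.
\end{itemize}
Under $(*)$ the period converges (Lemma \ref{lem:conv}). Reductive subgroups are observable, and so are all subgroups for which $[\tH]$ is compact. Cusp forms are Schwartz functions when the center of $\bG$ is anisotropic. Corollary \ref{cor:any} below treats non-observable subgroups.

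We need some notation. Let $\fg$ be the Lie algebra of $\bG$ over $\K$. Fix a faithful $\K$-representation of $\bG$, and identify $\fg^*$ with $\fg$ by its trace form $\langle\,,\rangle$. Call $S\in\fg$ \emph{rational} if it is diagonalizable with rational eigenvalues in this representation. We write $\fg^S_j$, $\fg^S_{\geq j}$, etc.\ for the corresponding sums of eigenspaces of $\operatorname{ad}S$. We write $\bP_S=\bL_S\bU_S$ for the parabolic subgroup with Lie algebra $\fg^S_{\geq0}=\fg^S_0\oplus\fg^S_{>0}$.

The restriction of $\chi$ to the unipotent radical of $\bH$ determines a homomorphism $\ell:\bH\to\mathbb G_a$, whose differential we also denote by $\ell$ (see \S\ref{ss:periods}). By a \emph{pair} we mean an observable subgroup together with such a homomorphism. We put
\[
\Sigma(\bH,\ell)=\{\xi\in\fg:\ \langle\xi,X\rangle=\ell(X)\text{ for all }X\in\fh\}.
\]

\begin{defn}\label{def:ell}
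Let $(e,h,\varphi)$ be an $\mathfrak{sl}_2$-triple in $\fg$, possibly zero. Let $Z$ be a rational element commuting with it, and put $\fl=\fg^Z_0$. Let $\bM$ be a reductive $\K$-subgroup centralizing the triple and $Z$. Let $\fri\subset\fl^h_1$ be an $\bM$-stable subspace that is isotropic for $\langle\varphi,[\cdot,\cdot]\rangle$. A pair $(\bH,\ell)$ is \emph{Levi-elliptic} if, for some such data,
\begin{enumerate}[label={\upshape(E\arabic*)}]
\item $\bH=\bM\ltimes\bN$, where $\fn=\fri\oplus\fl^h_{\geq2}\oplus\fg^Z_{>0}$, and $\ell=\langle\varphi,\cdot\rangle$ on $\fh$;
\item $Z\perp\fm$, and every rational $Y\in\fl$ that commutes with $\bM$ and with the triple and is orthogonal to $\fm$ is central in $\fl$.
\end{enumerate}
If moreover $\fl=\fg$, the pair is \emph{elliptic}.
\end{defn}

The period of a Levi-elliptic pair has the form
\begin{equation}\label{=leaf}
\int_{[\widetilde M]}\cF^{N}_{S,\varphi}[\eta](mg)\,\chi(m)^{-1}\,dm,\qquad S=h+tZ,\quad t\gg0 .
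\end{equation}
Here $\cF^N_{S,\varphi}$ is the Fourier coefficient along $\bN$, in the notation of \cite[\S2.1]{GGKPS}. If $\bM^\circ$ has no non-trivial $\K$-characters, orthogonality to $\fm$ is automatic. Then (E2) says that the image of $\bM\times\SL_2$ lies in no proper $\K$-Levi subgroup of $\bL_Z$. For $\bM=1$ this is the condition that $\varphi$ be $\K$-distinguished in $\fl$.

We now describe one step of the reduction. A rational element $S$ is \emph{adapted} to $(\bH,\ell)$ if
\begin{equation}\label{=adapted}
\bH\subset\bP_S,\qquad S\perp\fh,\qquad \fg^S_{>2}\subset\fh\cap\ker\ell .
\end{equation}
In this case let $\bA$ be the unipotent group with Lie algebra $\fa=\fg^S_{\geq2}$. The group $\bP_S$ acts on $\fg^S_{-2}=(\fa/\fg^S_{>2})^*$ through $\bL_S$, and $\bH$ preserves the affine subspace
\[
\Xi=\{\psi\in\fg^S_{-2}:\ \psi=\ell\text{ on }\fh\cap\fa\}.
\]
For $\psi\in\Xi(\K)$ let $\bH_\psi$ be its stabilizer in $\bH$, and put $\bH^\psi=\bH_\psi\bA$. This group carries a natural automorphic character $\chi^\psi$, defined in \eqref{=chipsi}. We call $(\bH^\psi,\chi^\psi)$ a \emph{child} of $(\bH,\chi)$. The step is the identity
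\begin{equation}\label{=step}
\cP_{\bH,\chi}[\eta](g)=\sum_{\psi\in\bH(\K)\bs\Xi(\K)}\ \oint_{\tH_\psi\bs\tH}\cP_{\bH^\psi,\chi^\psi}[\eta](kg)\,\chi(k)^{-1}\,dk .
\end{equation}
Conjugating $(\bH,\chi)$ by $\Gamma$ only translates the argument $g$, so we consider periods up to $\Gamma$-conjugacy.

\begin{maintheorem}[see \S\ref{ss:proofs}]\label{thm:A}
Assume $(*)$. Algorithm \ref{alg} produces a countable rooted tree of periods, independent of $\eta$, with root $\cP_{\bH,\chi}$. Its depth is bounded in terms of $\dim\bG$, and it has the following properties.
\begin{enumerate}
\item Every vertex satisfies $(*)$. Every inner vertex is expressed through its children by an absolutely convergent identity \eqref{=step}.
\item Every leaf is Levi-elliptic. If $\eta$ is cuspidal, only elliptic leaves contribute.
\item After conjugation by $\Gamma$, the data of any leaf satisfy $\bM\subset\bH$ and $\varphi\in\Sigma(\bH,\ell)$.
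\item $\Gamma\cdot\Sigma(\bH,\ell)$ is the union of the sets $\Gamma\cdot\Sigma(\bH',\ell')$ over the leaves $(\bH',\ell')$.
\end{enumerate}
\end{maintheorem}

The second result says that the tree contains no superfluous terms. Let $\ker^1(\K,\bM)$ be the finite set of everywhere locally trivial classes in $H^1(\K,\bM)$.

\begin{maintheorem}[see \S\ref{ss:proofs}]\label{thm:B}
The leaves split into finite packets. Each packet carries a linear combination $\cQ$, with non-zero coefficients, of left translates of the periods of its members. For every $\eta$ satisfying $(*)$,
\[
\cP_{\bH,\chi}[\eta]\equiv0\quad\Longleftrightarrow\quad\cQ[\eta]\equiv0\ \text{ for every packet.}
\]
The members of a packet are conjugate under $G$. Their number is at most $|\ker^1(\K,\bM)|$, where $\bM$ is the reductive group of any one of them.
\end{maintheorem}

By linearity, $\cP_{\bH,\chi}[\eta]$ determines every $\cQ[\eta]$. A leaf whose group $\bM$ is trivial or satisfies the Hasse principle is a packet by itself.

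\subsection{Classes of periods and further results}

If $\bH$ is unipotent, then $\bM=1$ at every leaf, and the leaves are equivalent to Levi-distinguished Fourier coefficients. Remark \ref{rem:source} explains how the reduction of \cite{GGKPS}, including its quasi-order, is recovered. At the other extreme, a semisimple subgroup contained in no proper $\K$-parabolic subgroup is already elliptic, with $\varphi=0$. Our concern is the range between these extremes.

Non-observable subgroups, such as parabolic subgroups, are covered after inserting a test function. This corresponds to using pseudo-Eisenstein series in the Rankin--Selberg method.

\begin{maincor}[see \S\ref{ss:more}]\label{cor:any}
Every $\K$-subgroup $\bH\subset\bG$ has a $\K$-character $\nu$ whose graph is observable in $\bG\times\mathbb G_m$. Consequently Theorems \ref{thm:A} and \ref{thm:B}, for the group $\bG\times\mathbb G_m$, apply to
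\[
\int_{[\tH]}\eta(kg)\,w(|\nu(k)|)\,\chi(k)^{-1}\,dk
\]
for every Schwartz function $\eta$ and every $w\in C_c^\infty(\mathbb R_{>0})$.
\end{maincor}

Call a Borel subalgebra $\fb\subset\fg_{\Kb}$ \emph{relevant} for $(\bH,\ell)$ if $\ell$ vanishes on $\fh_{\Kb}\cap\fb$. Call the pair \emph{spherical} if $\bH(\Kb)$ has finitely many orbits on the relevant Borel subalgebras. By \cite{Br,Vi}, this holds whenever $\bH$ is a spherical subgroup.

\begin{maintheorem}[see \S\ref{ss:more}]\label{thm:D}
If $(\bH,\ell)$ is spherical, then all leaves are spherical. They fall into finitely many classes up to pure inner twisting (see \S\ref{ss:twist}).
\end{maintheorem}

Sometimes all elliptic leaves are Whittaker coefficients. Theorem \ref{thm:B} then decides non-vanishing completely.

\begin{maincor}[see \S\ref{ss:PGL}]\label{cor:PGL}
Let $G=\PGL_n(\A)$ with $n\geq2$, and let $[\tH]$ be compact. Suppose that the dimensions of the composition factors of $\K^n$, as a module for the preimage of $\bH$ in $\GL_n$, have greatest common divisor $1$. Then for every non-zero cusp form $\eta$, the function $\cP_{\bH,\chi}[\eta]$ is non-zero if and only if $\Sigma(\bH,\ell)\subset\mathfrak{sl}_n(\K)$ contains a matrix with irreducible characteristic polynomial.
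\end{maincor}

The results have three limitations. We do not treat regularized periods of non-Schwartz functions over non-compact quotients. The tree depends on choices, and we give no closed formula for its leaves. The final expression is an iterated one: each step converges absolutely, but we do not claim that the steps merge into one absolutely convergent multiple integral.

\subsection{Related works}

The closest earlier work is \cite{GGKPS}. From it, and from \cite{GGS,GGS2}, we take the deformation of a Whittaker pair away from its neutral element. We also take the termination argument by the dimension of the nilpotent orbit. These papers build on root exchange \cite{GRS}. A similar descent occurs in the theory of unrefined minimal $K$-types \cite{MP}.

For $\GL_n$, Tsiokos \cite{Ts1} reduced the periods along arbitrary unipotent subgroups to Whittaker coefficients, extending the expansion of \cite{PS,Sh}. His note \cite{Ts2} expands along parabolic subgroups with coprime blocks, which is related to the hypothesis of Corollary \ref{cor:PGL}.

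A single step \eqref{=step} is a familiar form of Mackey theory; see for instance \cite{DP}. Sakellaridis and Venkatesh \cite[\S9.5]{SV} study such steps for $L^2$-spaces of spherical varieties over local fields, and conjecture a normal form in that setting. We do not address their local question. The data $(\bM,\SL_2,\fri^\perp/\fri)$ of a leaf are of the kind from which Whittaker inductions are built in \cite{BZSV}. Theorem \ref{thm:A}(iii) is a global relative of the necessary conditions for distinction in \cite{GS}.

The new difficulty is that $\bH$ has a reductive part and $[\tH]$ may be non-compact. Every expansion must then be $\bH$-equivariant, and it must remain integrable. We achieve both by keeping $S$ orthogonal to $\fh$. This condition propagates observability (Lemma \ref{lem:obs}), and it is preserved by the deformation. When the deformation stops, Kempf's theorem \cite{Ke} supplies a new direction. Lemmas \ref{lem:obs} and \ref{lem:Kempf} are close to Sukhanov's description of observable subgroups \cite{Su}; we prove the forms we need. For the relation between observability and closed orbits see \cite{We}.

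\subsection{Structure of the paper}

In \S\ref{sec:prel} we collect standard facts and prove convergence. In \S\ref{sec:rel} we prove \eqref{=step}, invert it, and study how adapted elements can be deformed. The algorithm and the proofs of the theorems are in \S\ref{sec:alg}. Examples follow in \S\ref{sec:ex}. The appendix proves three geometric lemmas.

\section{Preliminaries on observable subgroups and periods}\label{sec:prel}

\subsection{Standard facts}

Groups, subgroups and representations are defined over $\K$ unless stated otherwise. Reductive groups other than $\bG$ may be disconnected. We use the following facts.

\begin{enumerate}[label={\upshape(F\arabic*)}]
\item\label{F:Mostow} Every linear algebraic group has a Levi subgroup. Any reductive subgroup is conjugate into a given Levi subgroup by a $\K$-point of the unipotent radical \cite{Mo}.
\item\label{F:unip} A homogeneous space of a unipotent group has a $\K$-point, and the $\K$-points of the group act transitively on its $\K$-points. Consequently a linear algebraic group and its Levi subgroup have the same $H^1$, over $\K$ and over its completions.
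\item\label{F:BT} For a parabolic subgroup $\bP$, the map $\bG(\K)\to(\bG/\bP)(\K)$ is onto \cite{BT1}. Every connected subgroup lies in a parabolic subgroup whose unipotent radical contains its own \cite{BT2}.
\item\label{F:JM} The $\mathfrak{sl}_2$-triples $(e,h,\varphi)$ through a nilpotent $\varphi$ are permuted simply transitively by the unipotent radical of its centralizer $\bG_\varphi$. We have $\bG_\varphi\subset\bP_{-h}$, and the centralizer of the triple is reductive \cite[Ch.~3]{CM}.
\item\label{F:BS} The set $\ker^1(\K,\bH)$ is finite for every linear algebraic group $\bH$ \cite{BS}.
\end{enumerate}

A rational element $S$ is a positive rational multiple of the differential of a cocharacter. A positive multiple of $\langle S,\cdot\rangle|_{\fg^S_{\geq0}}$ is the differential of a character $\omega_S$ of $\bP_S$. Indeed, take a product of powers of the determinants on the graded pieces of the faithful representation. This character is positive on the coroots of the roots of $\bU_S$. For $\bH\subset\bP_S$ we denote by $\overline\bH$ the image of $\bH$ in $\bL_S$.

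\subsection{Observable subgroups}

Let $\bH$ be a subgroup of a linear algebraic group $\bK$. Say that a character of $\bH$ \emph{occurs} in $\bK$ if it is the eigencharacter of a non-zero vector in a representation of $\bK$. The following conditions are equivalent and insensitive to field extension \cite{BHM}, \cite[\S2]{Gr}:
\begin{itemize}
\item $\bK/\bH$ is quasi-affine;
\item $\bH$ is the stabilizer of a vector in a representation of $\bK$;
\item every representation of $\bH$ embeds in a representation of $\bK$;
\item over $\Kb$, the set of characters of $\bH$ that occur in $\bK$ is closed under inversion.
\end{itemize}
In particular observability is transitive. The next two lemmas are proved in the appendix.

\begin{lem}\label{lem:obs}
Let $S$ be rational, let $\bH\subset\bP_S$, and assume $S\perp\fh$. Then $\bH$ is observable in $\bG$ if and only if $\overline\bH$ is observable in $\bL_S$.
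\end{lem}

\begin{lem}\label{lem:Kempf}
Let $\bC\subset\bG$ be reductive, and let $\bK\subset\bC$ be observable in $\bC$ and not reductive. Then there is a rational $Y\in\mathfrak c$, not central in $\mathfrak c$, such that $\bK\subset\bP_Y$ and $Y\perp\mathfrak k$.
\end{lem}

\subsection{Periods}\label{ss:periods}

The cover $G$ splits uniquely over the adelic points of a unipotent subgroup $\bA$ \cite[Appendix I]{MW}. We denote the lift by $A$ and put $[A]=(A\cap\Gamma)\bs A$, with volume one. Fix a non-trivial character $\theta$ of $\K\bs\A$.

Let $\chi$ be an automorphic character of $\tH$. On the unipotent radical it equals $\theta\circ\ell$ for a unique homomorphism $\ell$ to $\mathbb G_a$. This homomorphism is fixed by every $\bH(\K_v)$, and $\bH(\K_v)$ is Zariski dense in $\bH$ for suitable $v$. Hence $\ell$ extends to $\bH$, trivially on Levi subgroups. Moreover $\chi=\theta\circ\ell$ on \emph{every} unipotent subgroup of $\bH$. Indeed, their ratio descends to the reductive quotient, where each unipotent one-parameter subgroup is scaled non-trivially by a split torus.

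Put $\delta_\bH(k)=|\det\Ad(k)|_\fh|_\A$. Let $\bK\subset\bH$, and let $\Phi$ be a continuous function on $\tH$ with $\Phi(k'k)=(\delta_\bK/\delta_\bH)(k')\Phi(k)$ for $k'\in\widetilde K$. Then $\Phi(k)\,dk$ defines a measure on $\widetilde K\bs\tH$, whose integral we denote by $\oint$. For integrable $F$ we have
\begin{equation}\label{=quot}
\int_{(\widetilde K\cap\Gamma)\bs\tH}F(k)\,dk=\oint_{\widetilde K\bs\tH}\int_{[\widetilde K]}F(k'k)\,(\delta_\bH/\delta_\bK)(k')\,dk'\,dk .
\end{equation}

Smooth functions are understood as in \cite[\S2.1]{GGKPS}: they are smooth at the infinite places and right invariant under an open subgroup at the finite places. Fix an adelic height $\|\cdot\|$ on $G$ and put $|g|=\inf_{\gamma\in\Gamma}\|\gamma g\|$. A smooth function on $\Gamma\bs G$ is \emph{Schwartz} if each of its right derivatives is $O(|g|^{-n})$ for all $n$.

Let $\bA'\subset\bA$ be unipotent groups such that $\bA/\bA'$ is a vector group. For a linear form $\psi$ on $\fa/\fa'$ put
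\[
\eta_\psi(g)=\int_{[A]}\eta(ag)\,\theta(\psi(\log a))^{-1}\,da .
\]
The height comparison in the next proof is of a known type; compare \cite[Appendix A]{BP}.

\begin{lem}\label{lem:conv}
Suppose that $\bH$ normalizes $\bA$ and $\bA'$, and that $\bH\bA$ is observable. If $\eta$ is Schwartz or $[\tH]$ is compact, then
\[
\int_{[\tH]}\sum_\psi|\eta_\psi(kg)\chi(k)^{-1}|\,dk
\]
converges, locally uniformly in $g$. In particular, taking $\bA=1$, the period \eqref{=period} converges under $(*)$ and is continuous in $g$.
\end{lem}

\begin{proof}
Let $\bM$ be a Levi subgroup of $\bH^\circ$. Let $\bP_0\subset\bH^\circ$ be the preimage of a minimal parabolic subgroup of $\bM$, and let $\bT$ be a maximal split torus of $\bP_0\cap\bM$. The quotient $\bH^\circ(\A)\bs\bH(\A)$ is compact. By reduction theory \cite{Bo}, $[\tH]$ is therefore covered by elements $k$ lying over products $ptc$. Here $p\in\bP_0(\A)$ and $c\in\bH(\A)$ range over compact sets, and $t$ ranges over the positive real points of $\bT$ at which all simple roots are bounded below. If $[\tH]$ is compact, then $\bT=1$. Let $g$ range over a compact set and put $x=akg$, with $a\in A$.

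We claim that $\|t\|\ll|x|^{n_0}$ for some $n_0$. Let $\mu$ be a character of $\bP_0$ that is the eigencharacter of a rational vector $v\neq0$ in a representation of $\bM$. The group $\bM$ is a quotient of the observable group $\bH^\circ\bA$. So we may regard $v$ as an $\bA$-fixed vector in a representation of $\bG$. Its adelic norm satisfies $\|x^{-1}v\|\ll|\mu(t)|^{-1}$. For $\gamma\in\Gamma$ the product formula gives
\[
1\leq\|\gamma v\|\ll\|\gamma x\|^{n}\,\|x^{-1}v\|,
\]
with $n$ depending only on the representation. Thus $|\mu(t)|\ll|x|^n$. This applies to all $\K$-characters of $\bM$ and to positive multiples of the fundamental weights. Together with the lower bounds on the simple roots, it proves the claim.

Hence every right derivative of $\eta$ is $O(\|t\|^{-n})$ at $x$, for all $n$. For $\bT=1$ this is just boundedness on a compact set.

The finite part of $kg$ stays in a compact set. So the function $a\mapsto\eta(akg)$ is invariant under a fixed open subgroup of the finite adelic points of $\bA$. Its derivatives in $a$ are right derivatives of $\eta$ with coefficients of polynomial growth in $\|t\|$. Averaging over $[A']$ gives a function on a fixed compact real torus, all of whose derivatives are $O(\|t\|^{-n})$. Therefore $\sum_\psi|\eta_\psi(kg)|=O(\|t\|^{-n})$ for all $n$. Finally, $|\chi(k)|^{-1}$ grows polynomially in $\|t\|$, and the volume of the region $\|t\|\leq R$ grows polynomially in $R$.
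\end{proof}

\section{Relating different periods}\label{sec:rel}

\subsection{The unfolding step}

Let $S$ be adapted to $(\bH,\ell)$, and keep the notation of \S\ref{ss:main}. For $\psi\in\Xi(\K)$, $a\in A$ and $k\in\tH_\psi$ put
\begin{equation}\label{=chipsi}
\chi^\psi(ak)=\theta(\psi(\log a))\,\chi(k)\,(\delta_{\bH_\psi}/\delta_\bH)(k).
\end{equation}
Since $\bH\cap\bA$ is unipotent, $A\tH_\psi$ is all of $\tH^\psi$, and likewise for $\K$-points. The character $\chi^\psi$ is well defined and automorphic, because $\bH_\psi$ fixes $\psi$ and $\psi=\ell$ on $\fh\cap\fa$. The associated homomorphism $\ell^\psi$ equals $\ell$ on $\bH_\psi$ and $\psi$ on $\fa$.

\begin{prop}\label{prop:step}
Assume $(*)$. Then every child satisfies $(*)$. For suitable Haar measures \eqref{=step} holds and converges absolutely.
\end{prop}

\begin{proof}
The groups $\bH$ and $\bH\bA$ have the same image in $\bL_S$, and $S\perp\fh+\fa$. By Lemma \ref{lem:obs}, $\bH\bA$ is observable. The group $\bH^\psi$ is the stabilizer of the vector $\psi$ in $\bH\bA$, so it is observable too. The quotient $[\tH]$ is compact exactly when $\bH$ contains no non-trivial split torus \cite{Bo}. This property passes to $\bH^\psi$ by \ref{F:Mostow}, since a Levi subgroup of $\bH_\psi$ is one of $\bH^\psi$.

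The subgroup $\bH\cap\bA$ is normal in $\bH$. In \eqref{=period} we may therefore replace $\eta(kg)$ by
\[
\int_{[A\cap\tH]}\eta(ukg)\chi(u)^{-1}\,du=\sum_{\psi\in\Xi(\K)}\eta_\psi(kg).
\]
The right side is a Fourier series on the quotient of $\bA$ by $\exp\fg^S_{>2}$. Lemma \ref{lem:conv} allows us to rearrange sum and integral. Since $\eta_\psi(\gamma x)=\eta_{\gamma^{-1}\psi}(x)$ for $\gamma\in\bH(\K)$, the period equals
\[
\sum_{\psi\in\bH(\K)\bs\Xi(\K)}\int_{(\tH_\psi\cap\Gamma)\bs\tH}\eta_\psi(kg)\chi(k)^{-1}\,dk .
\]
Apply \eqref{=quot} with $\bK=\bH_\psi$. As $\bH^\psi/\bA=\bH_\psi/(\bH\cap\bA)$, the inner integral is $\cP_{\bH^\psi,\chi^\psi}[\eta](kg)\chi(k)^{-1}$.
\end{proof}

\begin{lem}\label{lem:Sigma}
\begin{enumerate}
\item Every $\xi\in\Sigma(\bH,\ell)$ lies in $\Sigma(\bH^\psi,\ell^\psi)$ for some $\psi\in\Xi(\K)$.
\item Let $\bM\subset\bH^\psi$ be reductive, and let $\xi\in\Sigma(\bH^\psi,\ell^\psi)$ be fixed by $\bM$. After conjugating $(\bM,\xi)$ by $\bH^\psi(\K)$, we have $\bM\subset\bH$ and $\xi\in\Sigma(\bH,\ell)$.
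\end{enumerate}
\end{lem}

\begin{proof}
For (i), let $\psi$ be the restriction of $\xi$ to $\fa$.

For (ii), we may assume $\bM\subset\bH_\psi$ by \ref{F:Mostow}. Then $\xi|_\fh-\ell$ is an $\bM$-fixed element of $(\fh/\fh_\psi)^*$. For $X\in\fa$ and $X'\in\fh$ we have
\begin{equation}\label{=move}
\langle\Ad(\exp X)\xi,X'\rangle=\langle\xi,X'\rangle-\psi([X,X']).
\end{equation}
The pairing $\psi([X,X'])$ has kernel $\fh_\psi$ in $\fh$. So it defines an $\bM$-equivariant surjection $\fa\to(\fh/\fh_\psi)^*$. Choose an $\bM$-fixed preimage $X$ of $\xi|_\fh-\ell$, and conjugate by $\exp X$.
\end{proof}

\subsection{Twists and inversion}\label{ss:twist}

Different terms of \eqref{=step} may belong to the same adelic orbit. To invert the step we keep such terms together.

Let $x=\dot x\bH\in(\bG/\bH)(\K)$, with $\dot x\in\bG(\Kb)$. The conjugate of $(\bH,\ell)$ by $\dot x$ is a pair $(\bH_x,\ell_x)$ defined over $\K$. We call it a \emph{(pure inner) twist}. Since $\bG/\bH_x\cong\bG/\bH$, twisting is an equivalence relation. We refer to its equivalence classes as \emph{classes}.

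\begin{lem}\label{lem:twist}
A twist of a Levi-elliptic pair is Levi-elliptic.
\end{lem}

\begin{proof}
By \ref{F:unip}, $x$ lifts to a $\K$-point $\dot x\bM$ of $\bG/\bM$. Then $\dot x^{-1}\sigma(\dot x)\in\bM(\Kb)$ for every Galois automorphism $\sigma$. Hence $\Ad(\dot x)$ carries $e,h,\varphi,Z,\fri,\bM$ to objects defined over $\K$. It also induces a $\K$-isomorphism between the centralizers of $\bM$ and of $\dot x\bM\dot x^{-1}$. So (E1) and (E2) are preserved.
\end{proof}

Suppose that $S$ is adapted to $(\bH,\ell)$ and that $x\in(\bP_S/\bH)(\K)$. Then $S$ is adapted to $(\bH_x,\ell_x)$. By \ref{F:BT}, every $\K$-point of $\bG/\bH$ has a $\Gamma$-translate in $\bP_S/\bH$.

\begin{defn}\label{def:packet}
A \emph{packet period} based at $(\bH,\chi)$ is a finite sum
\[
\cQ[\eta](g)=\sum_jc_j\,\cP_{\bH_j,\chi_j}[\eta](y_jg),\qquad c_j\neq0,\quad y_j\in G,\quad y_1=1,
\]
with the following properties.
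\begin{itemize}
\item The cosets $x_j=y_j\bH$ are $\K$-points of $\bG/\bH$ and lie in distinct $\Gamma$-orbits.
\item $\bH_j=\bH_{x_j}$, so that $\tH_j=y_j\tH y_j^{-1}$.
\item The character $\chi_j=\chi(y_j^{-1}\,\cdot\,y_j)$ of $\tH_j$ is automorphic.
\end{itemize}
The $(\bH_j,\chi_j)$ are the \emph{members} of $\cQ$.
\end{defn}

The $\Gamma$-orbits in $(\bG/\bH)(\K)$ that meet the adelic orbit of the base point inject into $\ker^1(\K,\bH)$. By \ref{F:BS} there are finitely many of them.

\begin{prop}\label{prop:inv}
Let $\cQ$ be a packet period whose members satisfy $(*)$, and let $S$ be adapted to its base. After conjugating the members by $\Gamma$, the element $S$ is adapted to all of them. Their children can then be grouped into packet periods $\cQ_c$, independent of $\eta$, such that $\cQ[\eta]\equiv0$ if and only if $\cQ_c[\eta]\equiv0$ for all $c$.
\end{prop}

\begin{proof}
Replacing $y_j$ by $\gamma y_j$, with $\gamma\in\Gamma$, does not change $\cQ$. So we may assume that $x_j\in\bP_S/\bH$ and $y_j\in\widetilde P_S$. Apply \eqref{=step} to every member. The resulting terms are indexed by $\K$-points $(x_j,\psi)$ of the $\bP_S$-variety $(\bP_S/\bH)\times\fg^S_{-2}$. These points lie in distinct $\bP_S(\K)$-orbits. Group the terms according to their $\widetilde P_S$-orbits.

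\emph{Each group is a packet.} Fix a representative $(x_j,\psi)$ of a group $c$. Its stabilizer is $\bK=(\bH_j)_\psi$. Let $(x_{j'},\psi')=z\cdot(x_j,\psi)$ be any point of the group, with $z\in\widetilde P_S$. Then $z\bK$ is a $\K$-point of $\bP_S/\bK$, and so $z\bH_j^\psi$ is a $\K$-point of $\bG/\bH_j^\psi$. The element $z$ conjugates $(\tH_j^\psi,\chi_j^\psi)$ to $(\tH_{j'}^{\psi'},\chi_{j'}^{\psi'})$.

The fibres of $\bP_S/\bK\to\bP_S/\bK\bA$ are $\bA$-orbits. By \ref{F:unip}, different terms therefore give different $\bP_S(\K)$-orbits in $\bP_S/\bH_j^\psi$. Hence they give different $\Gamma$-orbits in $\bG/\bH_j^\psi$. In particular the group $c$ is finite.

Write $z=y_{j'}k_0y_j^{-1}$ with $k_0\in\tH$. In the term indexed by $(x_{j'},\psi')$, change the variable of integration from $k'\in\tH_{j'}$ to $k\in\tH_j$ by $k'y_{j'}=zky_j$. This is conjugation by $z$ followed by a right translation. It multiplies the measure by a positive constant, and $\chi_{j'}(k')=\chi_j(k)\chi(k_0)$. Summing over the group, we obtain
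\begin{equation}\label{=packetstep}
\cQ[\eta](g)=\sum_c\oint_{\widetilde K\bs\tH_j}\cQ_c[\eta](ky_jg)\,\chi_j(k)^{-1}\,dk ,
\end{equation}
where $\cQ_c$ is a packet period based at $(\bH_j^\psi,\chi_j^\psi)$. This proves the ``if'' part.

\emph{Inversion.} Fix $g$. Push the finite measure in the $c$-th term of \eqref{=packetstep} forward along the continuous injection
\[
\widetilde K\bs\tH_j\to\fg^S_{-2}(\A),\qquad k\mapsto(ky_j)^{-1}\psi ,
\]
and call the result $\mu_c$. It is carried by the $\sigma$-compact orbit $\tH y_j^{-1}\psi$. These orbits are disjoint for different $c$, and the total variations of the $\mu_c$ have a finite sum.

We have $\cQ_c[\eta](ax)=\theta(\psi(\log a))\cQ_c[\eta](x)$ for $a\in A$. Thus \eqref{=packetstep} gives
\[
\cQ[\eta](ag)=\int_{\fg^S_{-2}(\A)}\theta(\langle\xi,\log a\rangle)\,d\mu(\xi),\qquad \mu=\sum_c\mu_c .
\]
If $\cQ[\eta]\equiv0$, then the Fourier transform of $\mu$ vanishes. So $\mu=0$, and each $\mu_c=0$. By continuity $\cQ_c[\eta](y_jg)=0$. Since $g$ was arbitrary, $\cQ_c[\eta]\equiv0$.
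\end{proof}

\subsection{Deforming Whittaker pairs}

A \emph{Whittaker pair} is a couple $(S,\varphi)$ with $S$ rational and $\varphi\in\fg^S_{-2}$. We say that it \emph{controls} $(\bH,\ell)$ if $S$ is adapted, $\fg^S_{\geq2}\subset\fh$, and $\ell=\varphi$ on $\fg^S_{\geq2}$. In that case $\overline\bH$ fixes $\varphi$. The Whittaker pair $(0,0)$ controls every pair, and $(S,\psi)$ controls the child $(\bH^\psi,\ell^\psi)$.

Let $Y$ be a rational element commuting with $S$. Call $t\geq0$ \emph{critical} for $Y$ if $S+tY$ has the eigenvalue $0$ or $2$ on $\fg^Y_{>0}\oplus\fg^Y_{<0}$. There are at most $2\dim\fg$ critical values, and they are rational.

\begin{lem}\label{lem:deform}
Let $(S,\varphi)$ control $(\bH,\ell)$. Let $Y$ be rational and commute with $S$ and $\varphi$. Assume that $\overline\bH\subset\bP_Y$ and $Y\perp\overline\fh$. Let $t>0$ be a rational number such that $(0,t)$ contains no critical value. Then $S'=S+tY$ is adapted to $(\bH,\ell)$, and its space $\Xi$ satisfies
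\[
\Xi\subset\varphi+(\fg^{S'}_{-2}\cap\fg^Y_{<0}).
\]
If $t$ is not critical, then $(S',\varphi)$ controls $(\bH,\ell)$.
\end{lem}

\begin{proof}
Consider a joint eigenspace of $(S,Y)$ with eigenvalues $(a,b)$. Since $(0,t)$ contains no critical value, the following hold:
\begin{itemize}
\item if $a>0$, then $a+tb\geq0$;
\item if $a+tb>2$, or if $a+tb=2$ and $b\leq0$, then $a\geq2$.
\end{itemize}
By the first, the connected group $(\bL_S\cap\bP_Y)\bU_S$ lies in $\bP_{S'}$. This group contains $\bH$. Also $Y\perp\fg^S_{>0}$, so $Y\perp\fh$, and hence $S'\perp\fh$.

By the second, $\fg^{S'}_{>2}\oplus(\fg^{S'}_2\cap\fg^Y_{\leq0})$ lies in $\fg^S_{\geq2}\subset\fh$, and $\ell=\varphi$ on it. Since $\varphi\in\fg^{S'}_{-2}$, it vanishes on $\fg^{S'}_{>2}$. Thus $S'$ is adapted. For $\psi\in\Xi$, the difference $\psi-\varphi$ vanishes on $\fg^{S'}_2\cap\fg^Y_{\leq0}$, which gives the inclusion. If $t$ is not critical, then $\fg^{S'}_2\subset\fg^Y_0$, and the last assertion follows.
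\end{proof}

For a Whittaker pair $(S,\varphi)$ there is a triple $(e,h,\varphi)$ with $e\in\fg^S_2$ and $h\in\fg^S_0$ \cite[Lemma 3.0.2]{GGS}. By the simple transitivity in \ref{F:JM}, it is unique up to conjugation by $\bL_S\cap\bG_\varphi$. The rational element $Z=S-h$ commutes with the triple.

\begin{lem}\label{lem:radial}
If $(S,\varphi)$ controls $(\bH,\ell)$, then $Y=Z$ satisfies the hypotheses of Lemma \ref{lem:deform}.
\end{lem}

\begin{proof}
By \ref{F:JM}, $\overline\bH\subset\bL_S\cap\bG_\varphi\subset\bL_S\cap\bP_{-h}=\bL_S\cap\bP_Z$. The element $h=[e,\varphi]$ is orthogonal to $\fg_\varphi$, and hence to $\overline\fh$. So is $S$, and therefore so is $Z$.
\end{proof}

Define the \emph{complexity} of $(S,\varphi)$ by
\[
\kappa(S,\varphi)=(\dim\fg_\varphi,\ \dim\fg^Z_0,\ r),
\]
where $r$ is the number of positive critical values for $Z$. We order complexities lexicographically. The definition makes sense over $\Kb$ and depends only on the $\bG(\Kb)$-conjugacy class of $(S,\varphi)$. It takes at most $(d+1)^2(2d+1)$ values, where $d=\dim\fg$.

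\section{The reduction algorithm}\label{sec:alg}

\subsection{Statement of the algorithm}

The algorithm rests on the following alternative, which we prove in \S\ref{ss:proofs}.

\begin{prop}\label{prop:key}
Let $(S,\varphi)$ control a pair $(\bH,\ell)$ that is not Levi-elliptic. Then there is an element $S'$ adapted to $(\bH,\ell)$ whose space $\Xi$ satisfies
\[
\kappa(S',\psi)<\kappa(S,\varphi)\qquad\text{for all }\psi\in\Xi(\Kb).
\]
\end{prop}

Define the complexity of a class to be the least complexity of a Whittaker pair controlling one of its members. For each class that is not Levi-elliptic, fix a member $(\bH,\ell)$ and a controlling Whittaker pair that attain this minimum. Let $S'$ be given by Proposition \ref{prop:key}. Any member of the class is a twist $(\bH_x,\ell_x)$. Choose $\gamma\in\Gamma$ with $\gamma^{-1}x\in\bP_{S'}/\bH$, and \emph{assign} to this member the adapted element $\Ad(\gamma)S'$.

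\begin{algorithm}\label{alg}
Start with $\cP_{\bH,\chi}$, viewed as a packet period with one member. Given a packet period, stop if its class is Levi-elliptic. Otherwise apply Proposition \ref{prop:inv} with the element assigned to its base, and repeat with each of the resulting packet periods.

The vertices of the tree are the members of all the packet periods that appear. Each vertex is joined to its children.
\end{algorithm}

\subsection{Proofs of correctness and termination}\label{ss:proofs}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $(e,h,\varphi)$, $Z$ and $r$ be attached to $(S,\varphi)$.

\emph{Case 1: $r>0$.} Let $t$ be the least positive critical value for $Z$, and put $S'=S+tZ$. By Lemmas \ref{lem:deform} and \ref{lem:radial}, $S'$ is adapted and every $\psi\in\Xi(\Kb)$ lies in $\varphi+\fg^Z_{<0}$. Using the torus generated by $Z$, we see that $\varphi$ lies in the closure of the orbit $\bL_{S'}\psi$. By semicontinuity,
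\[
\dim(\fg_\psi\cap\fg^{S'}_j)\leq\dim(\fg_\varphi\cap\fg^{S'}_j)\qquad\text{for all }j .
\]
If one of these inequalities is strict, then $\dim\fg_\psi<\dim\fg_\varphi$ and we are done.

Otherwise the equality for $j=0$ shows that $\bL_{S'}\psi$ and $\bL_{S'}\varphi$ have the same dimension. They therefore coincide, and $\kappa(S',\psi)=\kappa(S',\varphi)$. Since $S'-h=(1+t)Z$, this complexity equals $(\dim\fg_\varphi,\dim\fg^Z_0,r-1)$.

\emph{Case 2: $r=0$.} By Lemmas \ref{lem:deform} and \ref{lem:radial}, $(S+Z,\varphi)$ also controls $(\bH,\ell)$. It has the same complexity as $(S,\varphi)$. Replacing $S$ by $S+Z$, we may assume that no $t\geq0$ is critical. Then $\fg^Z_{>0}\subset\fg^S_{>2}$, and dually $\fg^Z_{<0}\subset\fg^S_{<-2}$. With $\fl=\fg^Z_0$ we get
\[
\fg^S_0=\fl^h_0,\qquad\fg^S_{>0}=\fl^h_1\oplus\fg^S_{\geq2},\qquad\fg^S_{\geq2}=\fl^h_{\geq2}\oplus\fg^Z_{>0}.
\]
Thus $\bL_S$ centralizes $h$ and $Z$. It follows that $\bC=\bL_S\cap\bG_\varphi$ is the centralizer of the triple in $\bL_Z$. It is reductive and contains $\overline\bH$.

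Suppose that there is a rational $Y\in\mathfrak c$, not central in $\fl$, with $\overline\bH\subset\bP_Y$ and $Y\perp\overline\fh$. Put $S'=S+\varepsilon Y$ for a small rational $\varepsilon>0$. By Lemma \ref{lem:deform}, $(S',\varphi)$ controls $(\bH,\ell)$, so $\Xi=\{\varphi\}$. The centralizer of $S'-h=Z+\varepsilon Y$ is $\fl\cap\fg^Y_0$, a proper subalgebra of $\fl$. Hence the complexity drops.

It remains to show that if no such $Y$ exists, then $(\bH,\ell)$ is Levi-elliptic. By Lemma \ref{lem:obs}, $\overline\bH$ is observable in $\bL_S$, and hence in $\bC$. By Lemma \ref{lem:Kempf} it is reductive. So $\bN=\bH\cap\bU_S$ is the unipotent radical of $\bH$.

Conjugation by $\bU_S(\K)$ preserves $\overline\bH$ and the property of being controlled by $(S,\varphi)$. Applying \ref{F:Mostow} to $\bC\ltimes\bU_S$, we may therefore assume that $\bM=\overline\bH$ is a Levi subgroup of $\bH$. We have $\fn=\fri\oplus\fg^S_{\geq2}$ for an $\bM$-stable subspace $\fri\subset\fl^h_1$. It is isotropic, because $\varphi([\fri,\fri])=\ell([\fri,\fri])=0$.

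The form $\varphi([\cdot,\cdot])$ is non-degenerate on $\fl^h_1$, and $\ell|_\fri$ is $\bM$-invariant. So there is an $\bM$-fixed $X\in\fl^h_1$ with $\ell|_\fri=\varphi([X,\cdot])$. Conjugation by $\exp X$ preserves $\bM$, $\bN$ and $\ell|_{\fg^S_{\geq2}}$, and it replaces $\ell|_\fri$ by zero. Now (E1) holds. We have $Z\perp\fm$ by Lemma \ref{lem:radial}, and the rest of (E2) follows from the absence of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Consider a vertex whose class is not Levi-elliptic. Let $(\bH,\ell)$ and $S'$ be the choices made for this class. Up to $\Gamma$-conjugacy, the vertex is a twist by a $\K$-point $\dot x\bH$ of $\bP_{S'}/\bH$, and it is unfolded with $S'$.

Each of its children is controlled by a Whittaker pair $(S',\dot x\psi)$ with $\psi\in\Xi(\Kb)$. This is conjugate to $(S',\psi)$ under $\bL_{S'}(\Kb)$. By Proposition \ref{prop:key}, the class of the child has smaller complexity. Hence the depth of the tree is at most $(d+1)^2(2d+1)$.

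Part (i) is Proposition \ref{prop:step}. All leaves are Levi-elliptic by Lemma \ref{lem:twist}. If $\fl\neq\fg$ at a leaf, then its period factors through the constant term along $\bU_Z$, and so vanishes on cuspidal functions. This proves (ii).

At a leaf $(\bH',\ell')$, the element $\varphi$ lies in $\Sigma(\bH',\ell')$ and is fixed by $\bM$. Applying Lemma \ref{lem:Sigma}(ii) along the path to the root gives (iii). Part (iv) follows from Lemma \ref{lem:Sigma}(i) together with Lemma \ref{lem:Sigma}(ii) for $\bM=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take the packet periods at which the algorithm stops. The equivalence follows from Proposition \ref{prop:inv} by induction on the depth. The bound on the size of a packet follows from the observation after Definition \ref{def:packet} and from \ref{F:unip}.
\end{proof}

\subsection{Additional results}\label{ss:more}

\begin{proof}[Proof of Corollary \ref{cor:any}]
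By Chevalley's theorem, $\bH$ is the stabilizer of a line $\K v$ in a representation of $\bG$. Let $\nu$ be its character on this line, and let $z\in\mathbb G_m$ act by the scalar $z^{-1}$. The stabilizer of $v$ in $\bG\times\mathbb G_m$ is the graph of $\nu$. Apply the theorems to this subgroup and to the Schwartz function $(g,z)\mapsto\eta(g)w(|z|)$.
\end{proof}

\begin{lem}\label{lem:sph}
Let $S$ be adapted to a spherical pair $(\bH,\ell)$. Then $\bH(\Kb)$ has finitely many orbits on $\Xi(\Kb)$, and every $(\bH^\psi,\ell^\psi)$ is spherical.
\end{lem}

We prove this lemma in the appendix.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Sphericity is invariant under twisting. By Lemma \ref{lem:sph} it passes to children. Fix a spherical class, with its choices $(\bH,\ell)$ and $S'$. The children of its members correspond to $\K$-points of $\bP_{S'}\times^\bH\Xi$. By Lemma \ref{lem:sph} this variety has finitely many geometric $\bP_{S'}$-orbits.

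Two $\K$-points in the same orbit give children that are twists of each other. Indeed, if the first point has stabilizer $\bK$, the second is a $\K$-point of $\bP_{S'}/\bK$, and so defines one of $\bG/\bK\bA$. Thus each class gives rise to finitely many classes. Since the depth is bounded, the theorem follows.
\end{proof}

\begin{cor}
Assume $(*)$ and $\cP_{\bH,\chi}[\eta]\not\equiv0$. Then $\eta$ has a non-zero neutral Fourier coefficient attached to a nilpotent $\varphi\in\Sigma(\bH,\ell)$. If $\eta$ is cuspidal, one can choose $\varphi$ to belong to an elliptic pair whose group $\bM$ lies in $\bH$.
\end{cor}

\begin{proof}
Some leaf \eqref{=leaf} is non-zero, so $\cF_{S,\varphi}[\eta]\not\equiv0$ for its Whittaker pair. By \cite[Theorem C]{GGS}, the neutral coefficient attached to $\varphi$ is then non-zero. Now apply Theorem \ref{thm:A}(ii) and (iii).
\end{proof}

\begin{remark}\label{rem:source}
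Let $(\bH,\ell)$ be the unipotent pair that defines $\cF_{S,\varphi}$. We may take $S$ in the derived algebra, so that it is rational. Then $(S,\varphi)$ controls $(\bH,\ell)$. Iterate Propositions \ref{prop:key} and \ref{prop:step} starting from this Whittaker pair.

Each move of $S$ is in a direction $Z$ or $Z+\varepsilon Y$. Such a direction is positive on $\fg_\varphi\cap\fg^S_{\geq1}$, because $\fg_\varphi\subset\fg^h_{\leq0}$. Each change of $\varphi$ adds an element of $\fg^Z_{<0}$. These are the two moves that generate the quasi-order of \cite[\S1.1]{GGKPS}. So the leaves are higher than $(S,\varphi)$ in that quasi-order. They have $\bM=1$, and by \cite[Lemma 3.1.1]{GGKPS} they are equivalent to Levi-distinguished coefficients. This recovers assertions (a)--(c) of \cite[\S1.1]{GGKPS}.
\end{remark}

\section{Applications and examples}\label{sec:ex}

\subsection{Compact periods on \texorpdfstring{$\PGL_n$}{PGL(n)}}\label{ss:PGL}

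\begin{proof}[Proof of Corollary \ref{cor:PGL}]
Consider an elliptic leaf. By Theorem \ref{thm:A}(iii) we may assume $\bM\subset\bH$. Then $\bM$ contains no non-trivial split torus, so the orthogonality in (E2) is automatic. Let $\bM'$ be the preimage of $\bM$ in $\GL_n$.

The module $\K^n$ is irreducible for $\bM'\times\SL_2$. Otherwise a traceless combination of two complementary projections would violate (E2). Hence $\K^n=W\otimes\operatorname{Sym}^{a-1}\K^2$ for an irreducible $\bM'$-module $W$. Every composition factor of $\K^n$ under the preimage of $\bH$ is a sum of copies of $W$. So $\dim W=1$, which means that $\bM=1$ and $\varphi$ is regular.

Thus every elliptic leaf is a non-degenerate Whittaker coefficient and forms a packet by itself. This coefficient is non-zero for every non-zero cusp form \cite{PS,Sh}, while the other leaves vanish on cusp forms. By Theorem \ref{thm:B}, $\cP_{\bH,\chi}[\eta]\not\equiv0$ if and only if there is an elliptic leaf.

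For an elliptic leaf, the set $\Sigma$ is $\varphi+\fb$ with $\fb$ a Borel subalgebra. It contains matrices with every characteristic polynomial of trace zero, and in particular with irreducible ones. For any other leaf, $\Sigma$ lies in the proper parabolic subalgebra $\fg^Z_{\geq0}$. All its characteristic polynomials are then reducible. Theorem \ref{thm:A}(iv) completes the proof.
\end{proof}

For example, let $q_1,\dots,q_k$ be anisotropic quadratic forms whose dimensions have sum $n$ and greatest common divisor $1$. Let $\bH$ be the image of $\prod_i\mathrm O(q_i)$ in $\PGL_n$. Then $\ell=0$, and $\Sigma$ contains all traceless operators $X$ that are self-adjoint for $\bigoplus q_i$. Up to a linear change of variables and a scalar, $\det(T-X)$ is the determinant of a generic symmetric matrix, so it is irreducible. By Hilbert's irreducibility theorem, it remains irreducible in $T$ for some rational $X$. Hence $\cP_{\bH,\chi}[\eta]\not\equiv0$ for \emph{every} non-zero cusp form $\eta$ and every $\chi$.

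\subsection{A non-compact example}

Let $\bG=\mathrm{Sp}_{2n}$, let $\bH=\SL_n$ lie in the Siegel Levi subgroup, and let $\chi=1$. The element $S=\operatorname{diag}(1_n,-1_n)$ is adapted, $\bA$ is the Siegel radical, and $\Xi$ is the space of quadratic forms $T$ in $n$ variables.

If $T$ is non-degenerate, the child $\mathrm{SO}(T)\ltimes\bA$ is elliptic. If $T$ is degenerate, choose a line in its radical. The child then contains the unipotent radical of the stabilizer of this line in $\bG$, and its character is trivial there. So it does not contribute for cusp forms. In this case \eqref{=step} is the classical unfolding behind Koecher--Maass series.

\subsection{The role of orthogonality}

Let $\bH$ be a split torus in $\PGL_2$, and let $\chi=1$. This pair is elliptic with $\varphi=0$, because no non-zero element of $\fh$ is orthogonal to $\fh$. Suppose that orthogonality were dropped from (E2). The only possible elliptic leaves would then be Whittaker coefficients. Theorem \ref{thm:B} would make the period either non-zero on all cuspidal representations $\pi$ or zero on all of them. This is false, since the period is non-zero on $\pi$ exactly when $L(1/2,\pi)\neq0$. So the theorems fail for the smaller class of leaves obtained by dropping this condition.

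\appendix

\section{Three geometric lemmas}

\begin{proof}[Proof of Lemma \ref{lem:obs}]
We work over $\Kb$. The groups $\bH$ and $\overline\bH$ have the same characters. It suffices to show that a character $\lambda$ occurs in $\bG$ if and only if it occurs in $\bL_S$.

Let $v$ be a $\lambda$-eigenvector of $\bH$ in a $\bG$-module $V$. Let $j$ be maximal with $v\in V^S_{\geq j}$. The image of $v$ in the $\bL_S$-module $V^S_{\geq j}/V^S_{>j}$ is a non-zero $\lambda$-eigenvector of $\overline\bH$.

Conversely, let $\lambda$ occur in an $\bL_S$-module $W$, which we may take irreducible. Since $S\perp\fh$, we may replace $\omega_S$ by a power and assume that it is trivial on $\bH$. For large $n$, the highest weight of $W\otimes\omega_S^n$ is dominant for $\bG$. Hence $W\otimes\omega_S^n\cong V^{\bU_S}$ for an irreducible $\bG$-module $V$, and $\lambda$ occurs in $V$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Kempf}]
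Replace $\bC$ by a reductive subgroup of least dimension that contains $\bK$. Write $\bK$ as the stabilizer in $\bC$ of a $\K$-rational vector $v$. Since $\bK$ is not reductive, Matsushima's criterion shows that the orbit $\bC^\circ v$ is not closed. Let $D$ be its boundary.

We use Kempf's theorem \cite[Theorems 3.4 and 4.2]{Ke}, with the length function given by $\langle\,,\rangle$. Consider the indivisible cocharacters $\lambda$ of $\bC^\circ$ for which $\lambda(z)v$ tends to a point of $D$ as $z\to0$. Call $\lambda$ optimal if it maximizes the order of contact with $D$ divided by the length of $\lambda$. The theorem asserts the following:
\begin{itemize}
\item optimal cocharacters exist, and all define the same parabolic subgroup $\mathbf Q\subset\bC^\circ$;
\item they form one orbit under the unipotent radical of $\mathbf Q$;
\item every maximal torus of $\mathbf Q$ contains one of them, and one of them is defined over $\K$.
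\end{itemize}
Let $\lambda$ be optimal and defined over $\K$, and put $Y=d\lambda$. The group $\bK$ preserves $v$, $D$ and the length, so it permutes the optimal cocharacters. Hence $\bK\subset\bU_Y\bL_Y=\bP_Y$.

Let $\bT$ be a maximal torus of $\bK$ over $\Kb$. It commutes with some optimal $\lambda'$. Write $d\lambda'=Y_1+Y_2$ with $Y_2\in X_*(\bT)\otimes\mathbb Q$ and $Y_1\perp\mathfrak t$. Equal multiples of $d\lambda'$ and of $Y_1$ move $v$ in the same way. So optimality forces $Y_2=0$. Since $\lambda'$ is $\bP_Y$-conjugate to $\lambda$, the character $\omega_Y$ is trivial on $\bT$, and hence on $\bK^\circ$. Thus $Y\perp\mathfrak k$.

Suppose that $Y$ is central in $\mathfrak c$. Then $\lambda$ is the only optimal cocharacter, so $\bK$ centralizes it. The character $\omega_Y$ is non-trivial on $\bC^\circ$, because $\langle Y,Y\rangle>0$. So $\bK\cdot(\bC^\circ\cap\ker\omega_Y)^\circ$ is a reductive subgroup of smaller dimension that contains $\bK$. This contradicts the choice of $\bC$.
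\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sph}]
We work over $\Kb$. Let $m$ be the dimension of the flag variety, and put
\[
\Lambda(\bH,\ell)=\{(\fb,\xi):\ \fb\text{ is a Borel subalgebra},\ \xi\in\fb^\perp\cap\Sigma(\bH,\ell)\}.
\]
The fibre over $\fb$ is non-empty exactly when $\fb$ is relevant. It is then an affine space whose dimension is the codimension of the orbit $\bH\fb$. So each relevant orbit contributes a subset of dimension $m$.

Relevant orbits always exist. By \ref{F:BT} and \ref{F:Mostow} we can write $\fh=\fm\oplus\fn$, with $\fm$ in a Levi factor and $\fn$ in the nilradical of some parabolic subalgebra. A Borel subalgebra of the opposite parabolic meets $\fh$ inside $\fm$, where $\ell$ vanishes. A variety of dimension $m$ contains only finitely many pairwise disjoint constructible subsets of dimension $m$. Therefore $\dim\Lambda(\bH,\ell)\geq m$, with equality if and only if the pair is spherical.

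Restriction of $\xi$ to $\fa$ defines an $\bH$-equivariant map $\pi:\Lambda(\bH,\ell)\to\Xi$. Consider also the map
\[
\Lambda(\bH^\psi,\ell^\psi)\to(\fh/\fh_\psi)^*,\qquad(\fb,\xi)\mapsto\xi|_\fh-\ell .
\]
Its fibre over zero is $\pi^{-1}(\psi)$. By \eqref{=move}, $\bA$ permutes its fibres transitively. Hence
\[
m\leq\dim\Lambda(\bH^\psi,\ell^\psi)=\dim\pi^{-1}(\psi)+\dim\fh/\fh_\psi=\dim\pi^{-1}(\bH\psi)\leq m .
\]
So every $(\bH^\psi,\ell^\psi)$ is spherical. The disjoint sets $\pi^{-1}(\bH\psi)$ all have dimension $m$, so there are finitely many of them.
\end{proof}

\end{document}
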